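\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\A}{{\bf A}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Classification of Global Unipotent Integrals]
{\bf Classification of Global Unipotent Integrals for $GL_m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ginzburg attached to $GL_m$ a family of global integrals built from Fourier coefficients on larger groups. He asked which of those that satisfy his dimension equation are Eulerian unipotent integrals, and treated $m=2$. Over number fields we answer the question for all $m\ge4$, and for $m=3$ when all the groups are general linear. His odd Eisenstein series are replaced by Eisenstein series with a Levi block of size prime to $m$. The only other nonzero integrals occur for $m=4$ and $m=6$, and they unfold to periods over $GL_2$.
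\end{abstract}

\maketitle

\section{\bf Introduction}

This paper concerns a family of Rankin--Selberg integrals introduced by Ginzburg in \cite{G1}. One starts with automorphic representations of $l$ reductive groups $G_i$, the first representation being cuspidal. For each of them one takes a Fourier coefficient stabilized by $G=GL_m$, and one integrates the product over $G$. The integral is called unipotent if it unfolds to an adelic integral of the largest Fourier coefficients of the representations. Problem 1 of \cite{G1} asks for all Eulerian unipotent integrals which satisfy the dimension equation. As in that paper, we assume that $G$ and the $G_i$ have the same center. For $m\ge4$ this forces $G_i=GL_{k_im}$, see \cite[section 3]{G1}.

The main theorems of \cite{G1} deal with $m=2$. There an integral is a nonzero unipotent integral exactly when one of its representations is an odd Eisenstein series. For $m=3$ the solutions of the dimension equation are listed but not unfolded. For $m\ge4$ only the solutions with $k_1=2$ are listed.

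We obtain the classification for all $m\ge3$ and all groups $G_i=GL_{k_im}$. It has three parts. First, for arbitrary automorphic representations, the integral is zero unless their unipotent orbits appear in the nine rows of Table 1. This is Theorem \ref{th1}. Second, consider an integral from the table which is formed with Eisenstein series induced from the discrete spectrum. If one Levi block has size prime to $m$, then it is a nonzero Eulerian unipotent integral, whatever the cuspidal data are. For $m\ne4,6$ such a block always exists. Third, the remaining integrals unfold to a period on $GL_4\times GL_2$, or to the Ginzburg--Rallis period \cite{GR} on $GL_6$. They are nonzero exactly when this period is, and they do vanish for suitable cuspidal data. The last two statements make up Theorem \ref{th2}. The table shows in particular that $l\le3$, as conjectured in \cite{G1}.

Most of the other work on the problem assumes that all $k_i$ equal one, so that no Fourier coefficient is taken. In that case integrals of length three with a degenerate Eisenstein series were classified in \cite{G2}. Several of their $L$ functions are computed in \cite{PS}, \cite{L} and \cite{X}, and cases of the bound on the length are proved in \cite{G3} and \cite{T2}. The work closest to ours is that of Tsiokos \cite{T2}. He allows Fourier coefficients, provided that the Eisenstein series is induced from a maximal parabolic subgroup with a $GL_1$ block. His unfolding overlaps with ours in rows 0--3 of the table. The list of partitions in Proposition \ref{prop1} is the one found by Simpson \cite{S} for rigid local systems.

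In section 3 we derive the table from an inequality, and we translate the Fourier coefficients into the language of matrix polynomials. Section 4 contains two Fourier expansions. In section 5 we prove the inequality for every nonzero integral, and in section 6 we unfold the integrals in the table. The reduction of arbitrary representations to Eisenstein series is stated in Lemma \ref{lem1} and proved in the last section.

We do not treat function fields, nor the integrals with $m=3$ which involve the exceptional group $GE_6$. We also do not compute the unramified local integrals.

\section{\bf The Basic Setup}

Let $F$ be a number field with adele ring $\A$, and fix a nontrivial character $\psi$ of $F\backslash\A$. We write $[H]=H(F)\backslash H(\A)$. An automorphic representation means an irreducible space of smooth automorphic forms. Let $V$ be a unipotent group with Lie algebra $\mathfrak v$. A character of $\mathfrak v$ is an $F$-linear form $\chi$ which vanishes on commutators. We put $\psi_\chi(v)=\psi(\chi(\log v))$ and
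$$\phi^{V,\chi}(h)=\int_{[V]}\phi(vh)\psi_\chi(v)\,dv.$$
A matrix $x$ \emph{restricts to} $\chi$ if $\tr(xy)=\chi(y)$ for all $y\in\mathfrak v$.

Let $m\ge3$, $W=F^m$ and $G=GL(W)$, with center $Z$. Let
$$\VV_k=W\oplus zW\oplus\cdots\oplus z^{k-1}W$$
be the space of polynomials of degree less than $k$. Let $U_{k,m}$ be the group of all $u\in GL(\VV_k)$ such that $u-1$ lowers degrees. Multiplication by $z$ modulo $z^k$ is denoted by $J$. It restricts to a character $\chi_J$ of the Lie algebra of $U_{k,m}$, which is attached to the orbit $(k^m)$ and is fixed by $G$.

Let $l\ge2$. For $1\le i\le l$ let $\pi_i$ be an automorphic representation of $G_i=GL(\VV_{k_i})$, and put $U_i=U_{k_i,m}$. We assume that $\pi_1$ is cuspidal, and that the product of the central characters is trivial. After twisting we may take these characters to be unitary. The integrals of \cite{G1} are
\begin{equation}\label{global1}
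I=\int\limits_{Z(\A)G(F)\backslash G(\A)}\varphi_1^{U_1,\chi_J}(g)\cdots\varphi_l^{U_l,\chi_J}(g)\,dg,\qquad \varphi_i\in\pi_i.
\end{equation}
Let $\lambda_i=\OO(\pi_i)$ be the largest orbit supporting a Fourier coefficient of $\pi_i$. We view it as a partition, and also as a class of nilpotent matrices. As in \cite{G1} we assume that $\lambda_i>(k_i^m)$, since otherwise the $i$-th factor is zero or invariant under $SL_m(\A)$. We always assume the dimension equation
\begin{equation}\label{dim1}
\sum_{i=1}^l\big(\tfrac12\dim\OO(\pi_i)-\dim U_i\big)=m^2-1.
\end{equation}

By \cite{MW2}, the discrete spectrum of the general linear groups consists of the Speh representations $\Delta(\tau,c)$ of $GL_{nc}(\A)$, with $\tau$ unitary and cuspidal on $GL_n(\A)$. A \emph{standard} Eisenstein series is one induced from
$$\Delta(\tau_1,c_1)|\det|^{s_1}\otimes\cdots\otimes\Delta(\tau_e,c_e)|\det|^{s_e},\qquad \sum n_jc_js_j=0.$$
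We allow $e=1$. The pairs $(n_j,c_j)$ are its \emph{blocks}, and $n_jc_j$ is the \emph{size} of the block. For $\underline s$ in general position, that is, outside a countable union of hypersurfaces, the series spans an automorphic representation. By the functional equations this representation does not depend on the order of the blocks.

The \emph{columns} of a partition are the parts of its transpose. The next lemma is proved in section 7.

\begin{lemma}\label{lem1}
Let $\pi$ be an automorphic representation of $GL_\nu(\A)$ with unitary central character.

{\bf a)} The set $\OO(\pi)$ is a single orbit, and it is the orbit of $\pi_v$ for every finite place $v$. For a standard Eisenstein series in general position, each block $(n,c)$ contributes $n$ columns of length $c$ to it.

{\bf b)} Every $K$-finite vector of $\pi$ is a finite sum of Taylor coefficients of functions $p(\underline s)E(\cdot,\underline s)$. Here $E$ is a standard Eisenstein series with the same orbit and central character as $\pi$, and $p$ is a polynomial which clears its poles at the point in question.
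\end{lemma}

We call \eqref{global1} \emph{standard} if $\pi_2,\ldots,\pi_l$ are standard Eisenstein series. It is then meromorphic in all the variables, and we call it nonzero if it is not the zero function for some data. Its \emph{type} consists of $m$, $k_1$ and the blocks of each of $\pi_2,\ldots,\pi_l$. By Lemma \ref{lem1}, every integral \eqref{global1} is obtained from standard integrals with the same orbits by taking Taylor coefficients.

Let $N'$ be a maximal unipotent subgroup of $GL_\nu$, and let $\chi'$ be a character of its Lie algebra. In a basis adapted to $N'$, it is the restriction of a matrix $x_{\chi'}$ supported on the subdiagonal. The coefficient $\phi^{N',\chi'}$ vanishes on $\pi$ unless $x_{\chi'}\in\overline{\OO(\pi)}$, by \cite[Theorem C]{GGS1}. If $x_{\chi'}\in\OO(\pi)$ we call it a \emph{top coefficient}. Top coefficients are nonzero \cite[section 8]{GGS2}. The corresponding local functionals are unique up to a scalar at the finite places \cite{MW1}, \cite{V}. The same holds at the infinite places if $\pi$ is unitary \cite[Theorem A, Corollary G]{GGS1}. Hence the top coefficients of a standard Eisenstein series are factorizable on the unitary axis. This property is expressed by the vanishing of $2\times2$ determinants, so it persists under meromorphic continuation.

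\begin{definition}\label{def1}
A standard integral is unipotent if $\pi_l$ can be written as an Eisenstein series on a maximal parabolic subgroup, with section $f(\cdot,s)$, so that for $\re s$ large $I$ is equal to an absolutely convergent integral
\begin{equation}\label{global2}
\int\limits_{Z(\A)R_0(\A)\backslash G(\A)}\ \prod_{i=1}^l\Big(\int\limits_{R_i(\A)\backslash U_i(\A)}{\mathcal L}_i(ug)\psi_{\chi_J}(u)\,du\Big)dg.
\end{equation}
Here $R_0\subset G$ and $R_i\subset U_i$ are unipotent groups. For $i<l$, ${\mathcal L}_i$ is a top coefficient of $\varphi_i$, and ${\mathcal L}_l$ is a top coefficient of $f$ along the Levi part. The integral is Eulerian if the ${\mathcal L}_i$ are factorizable.
\end{definition}

This is \cite[Definition 1]{G1}, with the Weyl elements absorbed in the choice of the subgroups. The representations $\pi_2,\ldots,\pi_l$ may be reordered, and the variables other than $s$ are kept in general position.

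\section{\bf The Relevant Unipotent Orbits}

\subsection{\bf The dimension equation}

All columns of $\lambda_i$ have length at most $m$. Let $C_i$ be the multiset of those which are shorter than $m$. It is not empty, and its sum is divisible by $m$. Put $C=C_2\cup\cdots\cup C_l$. An orbit of $GL_\nu$ with columns $c$ has dimension $\nu^2-\sum c^2$. Hence the $i$-th term of \eqref{dim1} is $\frac12\sum_{c\in C_i}c(m-c)$. Since $\pi_1$ is generic, the equation becomes
\begin{equation}\label{dim2}
\sum_{c\in C}c(m-c)=(m-1)(2m+2-k_1m).
\end{equation}

Put $k=k_2+\cdots+k_l$. Order all the columns of $\lambda_2,\ldots,\lambda_l$ by decreasing length, breaking ties in any fixed way. Call the first $k$ of them \emph{long} and the others \emph{short}. A short column $c$ is given the weight $c$, and a long one the weight $m-c$. The columns add up to $km$, so the two kinds have the same total weight. We denote it by $\rho$.

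\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
row&$k_1$&$m$&$C'$&$C''$\\ \hline
0&2&$m\ge3$&$1,\ m-1$&empty\\ \hline
1&1&$m\ge3$&$1,\ m-1$&$m-1$, taken $m$ times\\
$1^*$&1&$m\ge3$&$m-1,\ 1$&$1$, taken $m$ times\\ \hline
2&1&$2r\ge4$&$1,\ r-1,\ r$&$r,\ r$\\
$2^*$&1&$2r\ge4$&$m-1,\ r+1,\ r$&$r,\ r$\\ \hline
3&1&$2r+1\ge5$&$1,\ r,\ r$&$r,\ r+1$\\
$3^*$&1&$2r+1\ge5$&$m-1,\ r+1,\ r+1$&$r,\ r+1$\\ \hline
4&1&6&$2,\ 4$&$4,\ 4,\ 4$\\
$4^*$&1&6&$4,\ 2$&$2,\ 2,\ 2$\\ \hline
\end{tabular}
\bigskip\caption{}\label{ta1}
\end{center}
\end{table}

We say that the orbits \emph{appear in Table 1} if, for one of its rows, either $l=2$ and $C_2=C'\cup C''$, or $l=3$ and, after reordering, $C_3=C'$ and $C_2=C''$. The number of columns of length $m$ is arbitrary. A starred row is obtained from the row above it by $c\mapsto m-c$.

\begin{proposition}\label{prop1}
If $k_1\ge2$, or if $k_1=1$ and $\rho\ge m$, then the orbits appear in Table 1.
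\end{proposition}

\begin{proof}
Each $C_i$ has at least two elements, and each element contributes at least $m-1$ to \eqref{dim2}. So $k_1\ge2$ leads to row 0.

Let $k_1=1$. Let $a_1\ge a_2\ge\cdots$ and $a'_1\ge a'_2\ge\cdots$ be the nonzero weights of the short and of the long columns. Then $a_1+a_1'\le m$, and
$$m^2+m-2=2\rho m-\sum a_j^2-\sum (a'_j)^2\ge\rho(2m-a_1-a_1').$$
It follows that $\rho=m$, that $a_1+a_1'=m$, and that
\begin{equation}\label{dim3}
\sum a_j(a_1-a_j)+\sum a'_j(a'_1-a'_j)=m-2.
\end{equation}
The map $c\mapsto m-c$ interchanges $a$ and $a'$, so we may assume that $r=a_1\le m/2$. If $r=1$, then $a=(1^m)$ and $a'=(m-1,1)$. This is row $1^*$.

Let $r\ge2$. The second sum in \eqref{dim3} is at least $r(m-2r)$, with equality only for $a'=(m-r,r)$. Hence $m\le2r+2$. If $m=2r+2$, then equality holds and all $a_j$ equal $r$. Thus $r=2$, which is row $4^*$. If $m=2r+1$, then $a$ has a part smaller than $r$, and each such part contributes at least $r-1$. Thus $a=(r,r,1)$ and $a'=(r+1,r)$, which is row 3. If $m=2r$, then each of $a$ and $a'$ has either no part smaller than $r$, or at least two. Thus they are $(r,r)$ and $(r,r-1,1)$ in some order, which gives rows 2 and $2^*$.

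It remains to split $C$ into parts whose sums are divisible by $m$. By symmetry it is enough to consider rows $1^*$, 2, 3 and $4^*$. There the sum of $C$ is $2m$, and $C'\cup C''$ is the only splitting into two parts of sum $m$.
\end{proof}

\subsection{\bf Matrix polynomials}

The following dictionary is a case of the correspondence of \cite{MV}. Let $\XX_k$ be the set of endomorphisms $x$ of $\VV_k$ which restrict to $\chi_J$. This means that $x-J$ does not raise degrees. Let $\mu(x)\in\operatorname{End}(W)$ be the sum of the diagonal blocks of $x$. Then $\tr(xy)=\tr(\mu(x)y)$ for $y$ in the Lie algebra of $G$. Since $G$ fixes $\chi_J$, the map $\mu$ is invariant under $U_{k,m}$.

Define $\varpi_x:W[z]\to\VV_k$ by $z^jw\mapsto x^jw$. Its restriction to $\VV_k$ is an element $u$ of $U_{k,m}$. Its kernel is $AW[z]$ for a matrix polynomial
$$A=z^k-\mu(x)z^{k-1}+\cdots,$$
and $u^{-1}xu$ is the companion matrix of $A$. We put $M=z^{-k}A=1-\mu(x)/z+\cdots$. If $x$ is nilpotent, then $\det M=1$.

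The \emph{Jordan type} of a finite dimensional $F[z]$-module on which $z$ is nilpotent is the partition attached to $z$. Let $\Lambda$ be a module between $AW[z]$ and $W[z]$. Let $\kappa$ be a partition of $\dim\Lambda/AW[z]$ with at most $m$ parts. If $\Lambda/AW[z]$ has Jordan type $\le\kappa$, then the exponents of its $m$ elementary divisors lie between $\kappa_m$ and $\kappa_1$. In other words,
\begin{equation}\label{lat1}
z^\alpha\Lambda\subset MW[z]\subset z^{-\beta}\Lambda,\qquad \alpha=\kappa_1-k,\quad\beta=k-\kappa_m.
\end{equation}
The converse holds if the columns of $\kappa$ shorter than $m$ differ from each other by at most one. Indeed, $\kappa$ is then the largest partition within these bounds.

\section{\bf On Some Fourier Expansions}

We shall expand a function $\phi$ of uniform moderate growth along a chain of unipotent groups $Y_1\subset Y_2\subset\cdots$ with abelian quotients. The group $Y_{j+1}$ will depend on the characters $\xi_1,\ldots,\xi_j$ met so far, and its height will be polynomially bounded in their heights $\|\xi_i\|$. Integrate by parts $B$ times in the $j$-th step. This bounds a term by $(\|h\|\|\xi_1\|\cdots\|\xi_{j-1}\|)^{O(B)}\|\xi_j\|^{-B}$, times a power of $\|h\|\prod\|\xi_i\|$ which does not depend on $B$. A weighted geometric mean of these bounds gives arbitrary decay in all the $\xi_j$. Hence the sum of the absolute values of the terms has moderate growth, with an exponent which depends only on that of $\phi$.

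Let $H$ be a product of general linear groups, and let $\Pi$ be an automorphic representation of $H(\A)$ with orbit $\OO$. For a unipotent subgroup $V$ and a character $\chi$ of $\mathfrak v$, put
$$X(V,\chi)=\{x\in\overline{\OO}\ :\ x\ \text{restricts to}\ \chi\}.$$
The next lemma is close to the results of \cite{T1}. Its proof follows the expansion of Piatetski-Shapiro and Shalika.

\begin{lemma}\label{lem2}
{\bf a)} If $X(V,\chi)$ has no rational point, then $\phi^{V,\chi}=0$ for all $\phi\in\Pi$.

{\bf b)} Suppose that $X(V,\chi)$ is a single $V$-orbit, contained in $\OO$. Then $\phi^{V,\chi}$ is nonzero for some $\phi\in\Pi$. There is a top coefficient $(N',\chi')$ such that
\begin{equation}\label{four1}
\phi^{V,\chi}(h)=\int\limits_{(V\cap N')(\A)\backslash V(\A)}\phi^{N',\chi'}(vh)\psi_\chi(v)\,dv.
\end{equation}

{\bf c)} Under the same assumption, let $T$ be a split torus which normalizes $(V,\chi)$. Then all the functions $\phi^{V,\chi}$ transform on the left by one character of $T(\A)$.
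\end{lemma}

\begin{proof}
We treat the factors of $H$ one after the other. Suppose that $V$ fixes a flag $E_1\subset\cdots\subset E_j$ in the space $E$ of one factor, where $\dim E_i=i$. Suppose also that $V$ contains the unipotent radical $Y_j$ of the stabilizer of this flag. At the start $j=0$. The restriction of $\chi$ to $\Hom(E/E_j,E_j)$ is given by a map $E_j/E_{j-1}\to E/E_j$. If this map is nonzero, let $E_{j+1}/E_j$ be its image. Otherwise let it be any $V$-stable line. Then $V$ normalizes $Y=Y_{j+1}$, and every linear extension $\xi$ of $\chi|_{\mathfrak y_j}$ to $\mathfrak y$ is a character. Expanding along $Y/Y_j$ we obtain
\begin{equation}\label{four2}
\phi^{V,\chi}(h)=\sum_\xi\ \int\limits_{V_\xi(\A)\backslash V(\A)}\phi^{V_\xi Y,\chi_\xi}(vh)\psi_\chi(v)\,dv.
\end{equation}
The sum is over the $V(F)$-orbits of those $\xi$ which agree with $\chi$ on $\mathfrak v\cap\mathfrak y$. The group $V_\xi$ is the stabilizer of $\xi$, and $\chi_\xi$ extends both $\chi|_{\mathfrak v_\xi}$ and $\xi$.

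Suppose that $x$ restricts to $\xi$. Conjugating $x$ by $\exp y\in Y$ changes its restriction to $\mathfrak v$ by the form $v\mapsto\xi([v,y])$. Every linear form on $\mathfrak v/\mathfrak v_\xi$ is of this kind. Therefore, on rational points,
\begin{equation}\label{four3}
X(V_\xi Y,\chi_\xi)=Y\cdot\{x\in X(V,\chi)\ :\ x\ \text{restricts to}\ \xi\}.
\end{equation}
We repeat this step until the group is a maximal unipotent subgroup $N'$. If $\phi^{N',\chi'}\ne0$, then $x_{\chi'}\in X(N',\chi')$. Going back by means of \eqref{four3} proves {\bf a)}.

In case {\bf b)} the rational points of $X(V,\chi)$ form one $V(F)$-orbit, because $V$ is unipotent. By {\bf a)} and \eqref{four3}, only one term of \eqref{four2} can be nonzero, and its pair $(V_\xi Y,\chi_\xi)$ has the same property. The groups $Y_j$ fix all later characters $\xi$, so the successive integrals combine into \eqref{four1}. At the end, $x_{\chi'}$ is a limit of multiples of diagonal conjugates of any point of $X(N',\chi')$. Hence it lies in $X(N',\chi')$, and so in $\OO$. Thus $(N',\chi')$ is a top coefficient.

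To prove nonvanishing we reverse the steps. Put $h=1$ in the single term of \eqref{four2}, and translate $\phi$ on the right by $y\in Y(\A)$. This multiplies the integrand by $\psi_\xi(vyv^{-1})^{-1}$. We obtain the Fourier transform of a finite measure with continuous density on the orbit of $\xi$. It vanishes for all $y$ only if the density is zero.

For {\bf c)}, conjugacy of maximal tori in $TV$ gives a rational point $x\in X(V,\chi)$ fixed by $T$. At each step take $\xi$ to be the restriction of $x$, and choose the line to be stable under $T$ as well. Then $T$ normalizes $(N',\chi')$. By local uniqueness its points over the finite adeles act on the top coefficient by a character. Together with $T(F)$ they generate a dense subgroup of $T(\A)$, and {\bf c)} follows from \eqref{four1}.
\end{proof}

The second expansion takes place on $G$. Let $K$ be a nonzero proper subspace of $W$, with stabilizer $Q$. Let $\Phi$ be a function of uniform moderate growth on $Q(F)\backslash G(\A)$. Put $K^{(-1)}=W$ and $K^{(0)}=K$, and expand $\Phi$ along the unipotent radical $Y_0$ of $Q$.

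Suppose that we have reached a term $\Phi^{Y_j,\xi}$, where $Y_j$ is the unipotent radical attached to a flag $W\supset K^{(0)}\supset\cdots\supset K^{(j)}$. The character $\xi$ defines a map $K^{(j)}\to K^{(j-1)}/K^{(j)}$. If this map is zero we stop, and call the term \emph{singular}. If it is injective we stop, and call the term \emph{regular}. Otherwise let $K^{(j+1)}$ be its kernel. Then $\xi$ extends to a character of $\mathfrak y_{j+1}$, and we expand along $Y_{j+1}/Y_j$.

\begin{lemma}\label{lem3}
{\bf a)} Let $\varphi$ be a cusp form on $G(\A)$. The singular terms contribute zero to $\int_{Q(F)\backslash Q(\A)^1}\varphi(qg)\Phi(qg)\,dq$.

{\bf b)} If $\mu\in\operatorname{End}(W)$ restricts to the character of a regular term, then the flag of this term is given by
$$K^{(i)}=\{w\ :\ w,\mu w,\ldots,\mu^iw\in K\},$$
and these spaces are zero for large $i$.
\end{lemma}

\begin{proof}
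The cusp form decreases rapidly on $Q(F)\backslash Q(\A)^1$. So we may integrate the $Q(F)$-orbits of terms one at a time. The orbit of $(Y_j,\xi)$ has $\varphi^{Y_j,-\xi}$ as an inner integral. For a singular term $\xi$ is trivial on $\Hom(W/K^{(j)},K^{(j)})$, so this integral is zero by cuspidality. In {\bf b)}, all the maps $K^{(i)}\to K^{(i-1)}/K^{(i)}$ are induced by $\mu$, and the last one is injective.
\end{proof}

Applying $g\mapsto{}^tg^{-1}$, and starting from $K^\perp$, we obtain the \emph{transposed expansion}. Lemma \ref{lem3} holds for it with $K^\perp$ and $-{}^t\mu$ in place of $K$ and $\mu$.

\section{\bf On Some Eisenstein Series}

Consider a standard integral in which $\pi_l$ has at least two blocks. Choose a block $(n,c)$ of $\pi_l$, with representation $\Delta(\tau',c)$, and put it last. Let $\tau$ be the standard Eisenstein series formed from the other blocks. For $\re s$ large, induction by stages gives
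$$\varphi_l(h)=\sum_Lf_L(h,s),$$
where $L$ runs over the subspaces of $\VV=\VV_{k_l}$ of codimension $nc$. The function $f_L$ is invariant under the unipotent radical of the stabilizer of $L$. Along $GL(L)\times GL(\VV/L)$ it lies in $(\tau\otimes\Delta(\tau',c))\delta_L^s$, where $\delta_L$ is the modulus character.

For a space $L$ of polynomials, let $K_j(L)\subset W$ consist of the coefficients of $z^j$ in its elements of degree at most $j$. The spaces $K_j(L)$ are invariants of the $U_l$-orbit of $L$, and this orbit contains $\bigoplus z^jK_j(L)$. Fix $0\le t<k_l$, and define
$$\Phi_K(g)=\prod_{1<i<l}\varphi_i^{U_i,\chi_J}(g)\int_{[U_l]}\ \sum_{K_t(L)=K}f_L(ug,s)\psi_{\chi_J}(u)\,du.$$
This function has uniform moderate growth. If $Q_K$ is the stabilizer of $K$, then
\begin{equation}\label{unf1}
I=\sum_K\ \int\limits_{Z(\A)Q_K(F)\backslash G(\A)}\varphi_1^{U_1,\chi_J}(g)\Phi_K(g)\,dg,
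\end{equation}
with one subspace $K$ of each dimension. Recall that $k=k_2+\cdots+k_l$. Let $\kappa$ be the partition whose columns are those of $\lambda_2,\ldots,\lambda_l$, with the columns of the chosen block removed.

\begin{lemma}\label{lem4}
Let $Y\subset Q_K$ be unipotent, possibly trivial, and let $\xi$ be a character of $\mathfrak y$. Suppose that the $(YU_l)(F)$-orbit of $L$ makes a nonzero contribution to $\Phi_K^{Y,\xi}$. Then there are a matrix polynomial $A=z^k-\mu z^{k-1}+\cdots$ and a module $\Lambda$ between $AW[z]$ and $W[z]$ such that

{\bf 1)} $\mu$ restricts to $\xi$, and $K_j(\Lambda)=K_j(L)$ for $j<k_l$;

{\bf 2)} $W[z]/\Lambda$ has Jordan type $\le(n^c)$, and $\Lambda/AW[z]$ has Jordan type $\le\kappa$.
\end{lemma}

\begin{proof}
Let $V=Y\ltimes\prod_{i\ge2}U_i$, with the character $\chi$ given by $\xi$ and $\chi_J$. Let $V^L$ be the stabilizer of $L$. Some translate of $\varphi_2\otimes\cdots\otimes\varphi_{l-1}\otimes f_L$ has a nonzero period over $(V^L,\chi)$. So $\chi$ factors through the image of $V^L$ in $\prod_{1<i<l}G_i\times GL(L)\times GL(\VV/L)$.

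Apply Lemma \ref{lem2} {\bf a)} to this group. We obtain $x=(x_2,\ldots,x_l)$, with $x_lL\subset L$, which restricts to $\chi$ on $\mathfrak v^L$ and whose Levi components lie in the closures of the respective orbits. The annihilator of $\Hom(\VV/L,L)$ in $\mathfrak v$ is $\mathfrak v^L$. Adding an element of $\Hom(\VV/L,L)$ to $x_l$, we may therefore assume that $x$ restricts to $\chi$ on all of $\mathfrak v$. Then $x_i\in\XX_{k_i}$, and $\mu=\sum\mu(x_i)$ restricts to $\xi$.

Let $A_i$ be the polynomial of $x_i$. Take $A=A_lA_{l-1}\cdots A_2$ and $\Lambda=\varpi_{x_l}^{-1}(L)$. Then $W[z]/\Lambda\cong\VV/L$, and $\Lambda/AW[z]$ has a filtration with quotients $L,\VV_{k_{l-1}},\ldots,\VV_{k_2}$. The Jordan type of an extension is at most the sum of the two Jordan types. Adding partitions amounts to joining their columns, and the lemma follows.
\end{proof}

\begin{theorem}\label{th1}
Let $\pi_1$ be cuspidal, and let $\pi_2,\ldots,\pi_l$ be arbitrary automorphic representations. If the integral \eqref{global1} satisfies the dimension equation and is nonzero, then the orbits appear in Table 1.
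\end{theorem}

\begin{proof}
By Lemma \ref{lem1} and Proposition \ref{prop1}, it is enough to show that a standard integral with $k_1=1$ and $\rho<m$ is zero.

If a block $(n,c)$ has $t$ long columns, define its excess to be
$$nc-tm=(n-t)c-t(m-c).$$
The excesses add up to zero. Suppose that all of them vanish. A block with $c<m$ then has columns of both kinds, and contributes at least $\max(c,m-c)\ge m/2$ to $\rho$. So there is only one such block, and $(n-t)c=t(m-c)=\rho$. The left side of \eqref{dim2} is then $nc(m-c)=\rho m<m^2$, a contradiction.

Hence some block satisfies $0<nc-tm\le\rho<m$. We may assume that it belongs to $\pi_l$. Its size is not divisible by $m$, so $\pi_l$ has another block. Also $t<k_l$. We use \eqref{unf1} with this block and this $t$. Let $A,\mu,\Lambda$ be as in Lemma \ref{lem4}, and put
$$W'=\{w\in W\ :\ z^tw\in\Lambda,\ \ z^kw\in AW[z]\}.$$
Its codimension is at most the rank of $z^t$ on $W[z]/\Lambda$ plus the rank of $z^{k-t}$ on $\Lambda/AW[z]$. On a module of Jordan type $\le\lambda$, the rank of $z^j$ is at most the sum of all columns of $\lambda$ except the $j$ longest. So the codimension is at most $\rho$, and $W'\ne0$.

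Clearly $W'\subset K_t(\Lambda)=K$. If $w\in W'$, then $z^kw=Aw$ by comparing degrees, and so $\mu w=0$. Moreover $K\ne W$, since otherwise $nc=\dim W[z]/\Lambda\le tm$. Taking $Y$ trivial, we see that $\Phi_0=\Phi_W=0$. For the other $K$, the space $W'$ lies in every $K^{(i)}$. By Lemma \ref{lem3} {\bf b)}, all regular terms of $\Phi_K$ vanish. By Lemma \ref{lem3} {\bf a)}, every integral in \eqref{unf1} is zero for $\re s$ large. Hence $I=0$.
\end{proof}

\section{\bf Unfolding Global Integrals with $G=GL_m$}

Consider a standard integral which appears in Table 1. We unfold along the block $(n,c)$ that contains the first entry of $C'$. A length which occurs only once in $C$ forms a block with $n=1$. So our block is $(1,1)$ or $(1,m-1)$, with four exceptions:
$$(2,1)\ \text{in row 2 and}\ (2,3)\ \text{in row}\ 2^*,\ \text{for}\ m=4;\qquad(1,2)\ \text{in row 4};\qquad(1,4)\ \text{in row}\ 4^*.$$
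We call these types \emph{exceptional}. All their blocks have even size. Thus a type in the table is not exceptional if and only if it has a block of size prime to $m$.

Put $b=2$ for the exceptional types and $b=1$ for the others, and let $d=m/b$. Write $W=W_1\oplus\cdots\oplus W_d$ with $W_j=F^b$, and let $\theta$ be the shift $W_j\to W_{j+1}$. Let $N\subset G$ be the group of block upper unipotent matrices, and let $\xi_0$ be the restriction of $\theta$ to $\mathfrak n$. It is fixed by the diagonal copy of $GL_b$. Put $K=W_1\oplus\cdots\oplus W_{d-1}$ in the unstarred rows and $K=W_1$ in the starred rows, and write $Q=Q_K$. Take $t=1$ for the block $(2,3)$, and $t=0$ otherwise. From now on
$$L=z^tK\oplus z^{t+1}W\oplus\cdots\oplus z^{k_l-1}W.$$

The starred rows are related to the others by a duality. Suppose that $z^nW[z]\subset\Lambda\subset W[z]$, and let $\Lambda^*$ be the dual $F[z]$-lattice. The substitution
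\begin{equation}\label{dual1}
(M,\Lambda)\mapsto({}^tM^{-1},z^n\Lambda^*)
\end{equation}
replaces $\mu$ by $-{}^t\mu$. In \eqref{lat1} it replaces $(\alpha,\beta)$ by $(\beta-n,\alpha+n)$. For the partition $\kappa$ of section 5 we have $\beta=\frac1m\sum_{c\in C}c$ and $\alpha+\beta=\#C-n$. So this change of $(\alpha,\beta)$ is exactly the effect of $c\mapsto m-c$. The same is true for each $\pi_i$ separately, with $n=0$ if $i<l$. Finally, $K_{n-1}(\Lambda)$ is spanned by the coefficients of $1,\ldots,z^{n-1}$ in the elements of $\Lambda$. Hence its annihilator is $K_0(z^n\Lambda^*)$.

\subsection{\bf The inner unipotent period}

Let $H=GL(L)\times G_2$ and $\Pi=\tau\otimes\pi_2$. Here and below, the factor with index 2 is omitted when $l=2$. Let $U_L\subset GL(L)$ be the unipotent radical of the filtration by degree. Put
$$V=N\ltimes(U_L\times U_2),\qquad S=GL_b,$$
except in row 0, where we put $V=U_L$ and $S=Q$. Let $\chi$ be the character given by $\xi_0$ and $J$. The group $S$ normalizes $(V,\chi)$.

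\begin{proposition}\label{prop2}
The variety $X=X(V,\chi)$ is a single $V$-orbit, contained in $\OO=\OO(\Pi)$. The functions $\phi^{V,\chi}$, for $\phi\in\Pi$, transform on the left by one character of $S(\A)$.
\end{proposition}

\begin{proof}
After dividing $L$ by $z$, the data for the block $(2,3)$ become those for the block $(2,1)$. So we may assume that $t=0$. We study $X$ over the algebraic closure of $F$.

Given $x\in X$, extend its component on $L$ to $x_l\in\XX_{k_l}$, by letting $x_l=J$ on the spaces $W_j$ not contained in $K$. Then $L=K+x_l\VV$, so $\varpi_{x_l}^{-1}(L)=K+zW[z]$. In particular, the element of $U_l$ which conjugates $x_l$ to its companion matrix preserves $L$. Hence $x$ is determined up to $U_L\times U_2$ by the matrices $M_i$ of the $x_i$. Put $\mu=\sum\mu(x_i)$. We have $\tr(xy)=\tr(\mu y)$ for $y\in\mathfrak q$, and this linear form on $\mathfrak q$ is invariant under $U_L\times U_2$.

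\emph{The action is free.} Let $y\in\mathfrak v$ commute with $x$, and let $y_0$ be its component in $\mathfrak n$. Then $[y_0,\mu]$ lies in $\mathfrak q^\perp=\Hom(W/K,K)$. In an unstarred row, induction on $j$ gives $y_0\mu^jW_1=0$ for $j<d$. These spaces span $W$, because $\mu$ restricts to $\xi_0$. So $y_0=0$. The starred rows follow by transposition, and in row 0 there is no $y_0$. Now the image of $y$ is $x$-stable and has no vector of top degree. But $x$ raises the degree of every nonzero vector which is not of top degree. Hence $y=0$.

\emph{There are finitely many orbits.} The formula for the dimension of an orbit gives
$$\dim\OO-2\dim(U_L\times U_2)=\sum c(m-c)-b(m-b),$$
where the sum is over $C$ with our block removed. By the table this is $m(m-b)=2\dim N$, except in row 0, where it is zero. Thus $\dim\OO=2\dim V$. Suppose that an orbit $\OO'\subset\overline\OO$ meets $X$. Since the action is free, the restriction map $\OO'\to\mathfrak v^*$ is a submersion along $X\cap\OO'$. So $X\cap\OO'$ has dimension $\dim\OO'-\dim V$. It is also a union of orbits of dimension $\dim V$. Therefore $\OO'=\OO$, and $X$ is a finite union of $V$-orbits.

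\emph{There is exactly one orbit.} Give $z^jW_i$ the weight $i+j$. Conjugation by this cocharacter, combined with scaling, defines an action of $GL_1$ on $X$. Its fixed points are the elements which raise the weight by one. The action normalizes $V$, so it preserves each of the finitely many orbits. By conjugacy of maximal tori, each orbit contains a fixed point. At a fixed point the coefficient of $z^{-j}$ in each $M_i$ maps every $W_p$ into $W_{p+j}$, and outside row 0 we have $\mu=\theta$.

The columns shorter than $m$ in each factor of $\OO$ differ by at most one. So the condition $x\in\overline\OO$ is equivalent to \eqref{lat1} for each $M_i$. Here $\Lambda=K+zW[z]$ for $i=l$, and $\Lambda=W[z]$ for $i<l$. It remains to show that these conditions have exactly one solution of the above shape. By \eqref{dual1}, followed by reversing the order of the $W_j$ and changing signs, we need only consider the unstarred rows.

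In these rows \eqref{lat1} says that $M_i^{-1}$ has degree at most $\alpha$ in $1/z$, that $M_i$ has degree at most $\beta$, and that the coefficient of $z^{-\beta}$ in $M_l$ has its image in $K$. There are three cases.

{\bf 1)} In row 0 we have $(\alpha,\beta)=(0,1)$, and the only solution is $M_2=1$.

{\bf 2)} Consider rows 1 and 4, and the exceptional case of row 2. If $l=2$, then $(\alpha,\beta)=(1,d)$, and the only solution is $M_2=(1+\theta/z)^{-1}$. If $l=3$, the pairs are $(0,1)$ for $M_3$ and $(1,d-1)$ for $M_2$. The only solution is $M_3=1$, $M_2=(1+\theta/z)^{-1}$.

{\bf 3)} Consider rows 2 and 3 with $b=1$. If $l=3$, both pairs are $(1,1)$. Thus $M_i=1-\mu_i/z$, where $\mu_i$ is subdiagonal, $\mu_i^2=0$ and $\mu_2+\mu_3=\theta$, and the last entry of $\mu_3$ is zero. Going up the subdiagonal, we find exactly one solution. In it the entries of $\theta$ are given to $\mu_2$ and $\mu_3$ in turn. If $l=2$, the pair is $(2,2)$, and the product $(1-\mu_3/z)(1-\mu_2/z)$ is a solution. Any solution has the form $1-\theta/z+a/z^2$ with $a_{m,m-2}=0$. The coefficient of $z^{-3}$ in its inverse is $\theta^3-\theta a-a\theta$, and it must vanish. Hence $a_{j+2,j}+a_{j+3,j+1}=1$ for all $j$, which determines $a$.

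This proves the first statement. For $y$ in the Lie algebra of $S$, the function $\tr(xy)$ is constant on the orbit $X$. It is zero at the fixed point. By Lemma \ref{lem2} {\bf a)}, the nontrivial Fourier coefficients of $\phi^{V,\chi}$ along the root subgroups of $S$ vanish. So $\phi^{V,\chi}$ is invariant under these subgroups, and Lemma \ref{lem2} {\bf c)} completes the proof.
\end{proof}

\subsection{\bf The case $k_1=1$}

We first find the terms of \eqref{unf1} which survive. We use the expansion of Lemma \ref{lem3} in the unstarred rows, and its transpose in the starred rows.

Let $b=1$. Then $n=1$, and Lemma \ref{lem4} gives $\Lambda\supset zW[z]$. So only the subspace of codimension $c$ contributes, and this is our $K$. All regular terms are conjugate under $Q(F)$ to $(N,\xi_0)$.

We claim that the same holds for $b=2$. By \eqref{dual1} it is enough to check the unstarred rows. Take $A,\mu,\Lambda$ attached by Lemma \ref{lem4} to a nonzero regular term. Then $K^{(0)}=\Lambda\cap W$ has codimension one or two, and \eqref{lat1} holds with $(\alpha,\beta)=(1,d)$. If $w\in K^{(0)}$, then $zM^{-1}w$ is a polynomial. Hence $M^{-1}w=w+\mu w/z$, that is, $Mw=w-M\mu w/z$. For $w\in K^{(d-1)}$ we can iterate this, and we obtain
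$$z^dMw=\sum_{j<d}(-1)^jz^{d-j}\mu^jw+(-1)^dM\mu^dw.$$
The left side and the sum lie in $\Lambda$. So $M\mu^dw$ lies in $\Lambda$, and being a polynomial it equals $\mu^dw$. Thus $K^{(d-1)}=K^{(d)}$, and by Lemma \ref{lem3} this space is zero. The $d$ quotients of the flag have dimension at most two, and their dimensions add up to $2d$. So all of them have dimension two, which proves the claim.

By Lemma \ref{lem4}, a subspace $L'$ which contributes to $\Phi_K$ has $K_j(L')=W$ for $n\le j<k_l$. Counting dimensions, $L'$ lies in the $U_l(F)$-orbit of $L$. Let $U^L$ be the stabilizer of $L$ in $U_l$. Let $\Xi$ be the period of $f_L\otimes\varphi_2$ over $N\ltimes(U^L\times U_2)$, with the character given by $\xi_0$ and $\chi_J$. We obtain
\begin{equation}\label{unf2}
I=\int\limits_{Z(\A)GL_b(F)N(\A)\backslash G(\A)}\varphi_1^{N,-\xi_0}(g)\int\limits_{U^L(\A)\backslash U_l(\A)}\Xi(ug,g)\psi_{\chi_J}(u)\,du\,dg.
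\end{equation}

This integral converges absolutely for $\re s$ large. Indeed, $f_L$ and its derivatives are $O(\delta_L(h)^{\re s}\|h\|^B)$ with $B$ independent of $s$, and $\delta_L=\delta_Q^{k_l}$ on $Q(\A)$. Orbits of $U_l$ in the affine cone over the Grassmannian are closed. Hence $\delta_L(u)$ is bounded by a negative power of the height of $u$ in $U^L\backslash U_l$. So $\Phi_K$ and its derivatives are $O(\delta_Q(g)^{k_l\re s}\|g\|^{B'})$ with $B'$ independent of $s$, also with absolute values inside the integral over $u$. We expand only along unipotent subgroups of $Q$, which do not change $\delta_Q$. By section 4, the sum of the absolute values of the terms satisfies a bound of the same form. For $\re s$ large its sum over $Q(F)\backslash G(F)$ has moderate growth, while $\varphi_1$ decreases rapidly.

Next we determine the space $\Sigma$ spanned by the functions $h\mapsto\Xi(h,h)$ on $GL_b(\A)$. If $n=1$, then $\Delta(\tau',c)$ is a character and $\Xi$ is the period of Proposition \ref{prop2}. So $\Sigma$ is spanned by a character $\eta\circ\det$. For the block $(2,1)$, the groups $N$ and $U^L$ act trivially on $\VV/L=W/K$. So $\Sigma=\tau'\otimes\eta$ for a character $\eta$.

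The block $(2,3)$ gives the same result. Here $\VV/L=W_1\oplus W_2\oplus zW_2$, and $U^L$ maps onto $U_L\times(1+\Hom(zW_2,W))$. Suppose that $x^2=0$ and that $x$ restricts to the character of the second factor. Then $xW_1\subset W_1$. By Lemma \ref{lem2} {\bf a)}, the resulting coefficient of $\Delta(\tau',3)$ is invariant under $N(\A)$. It is therefore the constant term along the stabilizer of $W_1$, followed by the $(U_{2,2},\chi_J)$ coefficient on $GL_4$. This constant term lies in a twist of $\tau'\otimes\Delta(\tau',2)$, see \cite{MW2} and \cite{JL}. For $\Delta(\tau',2)$, the variety $X(U_{2,2},\chi_J)$ is the orbit of $J$, by \eqref{lat1}. As in Proposition \ref{prop2}, the coefficient is nonzero and $GL_2(\A)$ acts on it by a character. So again $\Sigma=\tau'\otimes\eta$.

Thus \eqref{unf2} has as an inner integral the period
\begin{equation}\label{per1}
\int\limits_{Z(\A)GL_b(F)\backslash GL_b(\A)}\varphi_1^{N,-\xi_0}(h)\sigma(h)\,dh,\qquad\sigma\in\Sigma.
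\end{equation}
For $b=1$ it is the Whittaker coefficient of $\varphi_1$. For $b=2$ and $m=4$ it pairs the Shalika coefficient of $\varphi_1$ with a cusp form on $GL_2$. For $b=2$ and $m=6$ it is the Ginzburg--Rallis period.

\begin{lemma}\label{lem5}
The integral \eqref{unf2} vanishes for all data if and only if the period \eqref{per1} does.
\end{lemma}

\begin{proof}
One direction is clear. Suppose that \eqref{unf2} vanishes for all data. Derivatives of data are again data. So by Sobolev's inequality the inner integrals which occur below converge locally uniformly, and are continuous.

We may multiply $f_L$ by any smooth function on the adelic Grassmannian. The stabilizer of $L$ in $GU_l$ is $QU^L$. Hence the inner integral over $Z(\A)GL_b(F)N(\A)\backslash Q(\A)$ vanishes for all data. Let $Y_0\subset\cdots\subset Y_{d-2}=N$ be the chain of our expansion, and let $Q_j$ be the stabilizer of $(Y_j,\xi_0)$ in $Q$. Translate $\varphi_1$ alone by $Y_0(\A)$. The argument with Fourier transforms in the proof of Lemma \ref{lem2} shows that the integral still vanishes when $Q$ is replaced by $Q_0$. Repeat this with $Y_1,Y_2,\ldots$. We end with $Q_{d-2}=GL_bN$, that is, with \eqref{per1}.
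\end{proof}

\subsection{\bf The classification}

We can now extend Theorem 1 of \cite{G1} to all $m$.

\begin{theorem}\label{th2}
Let $m\ge3$, and fix a type which satisfies the dimension equation. The following are equivalent.

{\bf 1)} Every integral of this type is a nonzero Eulerian unipotent integral.

{\bf 2)} Every integral of this type is nonzero.

{\bf 3)} The type appears in Table 1, and one of its blocks has size prime to $m$.

If the type does not appear in Table 1, then all its integrals are zero. If it appears there and {\bf 3)} fails, then it is exceptional, and $m=4$ or $m=6$. In this case the integral unfolds to \eqref{unf2}, which is nonzero exactly when the period \eqref{per1} over $GL_2$ is nonzero.
\end{theorem}

\begin{proof}
The last three sentences follow from Theorem \ref{th1} and Lemma \ref{lem5}. It is clear that {\bf 1)} implies {\bf 2)}.

Assume {\bf 3)}, and let $k_1=1$. Then $b=1$, and $I$ is nonzero by Lemma \ref{lem5}, since $\pi_1$ is generic. By Proposition \ref{prop2} we may insert \eqref{four1} into \eqref{unf2}. This gives \eqref{global2}, where $R_0$ is the image of $V\cap N'$ in $N$. The bound $O(\delta_Q^{k_l\re s}\|g\|^{B'})$ for the inner integral still holds when the top coefficients are replaced by their absolute values. So the usual gauge estimate for Whittaker functions gives absolute convergence. The top coefficients are factorizable, and {\bf 1)} follows.

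Assume {\bf 3)}, and let $k_1=2$. By Lemma \ref{lem4}, only our $K$ and the orbit of our $L$ contribute to \eqref{unf1}. By Proposition \ref{prop2}, $\Phi_K$ transforms under $Q(\A)$ by a fixed character times $\delta_Q^{k_2s}$. It is nonzero for some data, as one sees by multiplying $f_L$ by functions on the Grassmannian. For $s$ in general position the representation induced from this character is irreducible. So $\varphi_2^{U_2,\chi_J}$ runs over the mirabolic Eisenstein series on $G$, and $I$ is the exterior square integral of Jacquet and Shalika. By \cite{JS} and \cite{B} it is nonzero, and it equals
$$\int\limits_{Z(\A)N(\A)\backslash G(\A)}\ \int\limits_{R_1(\A)\backslash U_1(\A)}{\mathcal L}_1(ug)\psi_{\chi_J}(u)\,du\ \Phi_K(g)\,dg.$$
Here ${\mathcal L}_1$ is a Whittaker coefficient of $\varphi_1$, and $R_1$ corresponds to the upper triangular $m\times m$ matrices. Inserting \eqref{four1} into $\Phi_K$ gives {\bf 1)}.

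To prove that {\bf 2)} implies {\bf 3)}, we must find a zero integral of each exceptional type. We use a theorem of Wan \cite[Theorem 1.2, Corollary 5.15, Appendix B]{W}. Let $v$ be a finite place, and let $D$ be the quaternion division algebra over $F_v$. Take a discrete series representation of $GL_6(F_v)$, or of $GL_4(F_v)\times GL_2(F_v)$, with trivial central character. Consider the functionals on it which are $(N,\xi_0)$-equivariant and $GL_2$-invariant. Consider also the analogous $D^*$-invariant functionals on its Jacquet--Langlands transfer to $GL_3(D)$, or to $GL_2(D)\times D^*$. The theorem states that the dimensions of these two spaces add up to one.

Let $P_0$ be a minimal parabolic subgroup of $GL_d(D)$. The twisted Jacquet module of $C^\infty(P_0\backslash GL_d(D))$ comes from the open cell, and is the trivial character of $D^*$. For larger parabolic subgroups it is zero. So the twisted Jacquet module of the Steinberg representation of $GL_d(D)$ is the trivial character. Hence the Steinberg representations $St_6$ and $St_4\otimes St_2$ of the split groups carry no such functional.

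Choose $v$ so that $-1$ is a square in $F_v$. Choose all the cuspidal data of $\pi_2,\ldots,\pi_l$ with trivial central character, and with $\tau'_v=St_2$ if $m=4$. This is possible because every discrete series representation of $PGL_n(F_v)$ is a component of a cuspidal representation of $PGL_n(\A)$, see \cite{Cl}. Then $\eta^2=1$. There are finitely many possibilities for $\eta_v$, so one of them occurs for a set of values of the variables which is not null. Write it as $\omega^{m/2}$ for a character $\omega$ of $F_v^*$. For $m=4$ this uses $\eta_v(-1)=1$. Now take $\pi_1$ with trivial central character and with $\pi_{1,v}=St_m\otimes\omega$. Then \eqref{per1} vanishes for these values of the variables. By meromorphic continuation $I$ is identically zero.
\end{proof}

For example, let $\tau$ be cuspidal on $GL_3(\A)$, and let $m=2r$ or $m=2r+1$ with $r\ge2$. Form the Eisenstein series on $GL_{2m}(\A)$ induced from $\Delta(\tau,r)$ and from characters of $GL_{2m-3r-1}$ and $GL_1$. By rows 2 and 3, pairing its Shalika coefficient with any cuspidal representation of $GL_m(\A)$ with the matching central character gives a nonzero Eulerian integral. For $m=3$, the theorem applies to all the entries of Tables 3--5 of \cite{G1} which involve only general linear groups, and it shows that all of them are nonzero Eulerian unipotent integrals.

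\section{\bf Proof of Lemma \ref{lem1}}

Part {\bf a)} is known for the discrete spectrum and for various Eisenstein series, see \cite{JL}, \cite{LX} and \cite{T1}. We argue at one finite place $v$, in the manner of Howe's work on forms of low rank \cite{H}. By \cite{Z} and \cite{MW1}, $\pi_v$ has a unique largest orbit $\lambda$. If $\pi_v$ is an irreducible representation induced from characters of groups $GL_c(F_v)$, then the columns of $\lambda$ are the numbers $c$. So the second statement of {\bf a)} follows from the first.

Every orbit which supports a Fourier coefficient of $\pi$ is at most $\lambda$. Let $Y_j$ be the group of upper unipotent matrices supported in the first $j$ rows. Let $\chi$ be the standard character of the full upper unipotent group with Jordan blocks $\lambda_1\ge\lambda_2\ge\cdots$, in this order. We have to show that $\phi^{Y_{\nu-1},\chi}\ne0$ for some $\phi\in\pi$. Let $\pi[j]$ be the Jacquet module of $\pi$ with respect to $Y_j(F_v)$ and $\psi_\chi^{-1}$. Then $\pi[\nu-1]\ne0$. Let $\A^v$ be the adeles away from $v$. It is enough to prove that if $\phi^{Y_j,\chi}$ vanishes on $GL_\nu(\A^v)$, then the image of $\phi$ in $\pi[j]$ is zero.

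For $j=0$ this is weak approximation. Assume it for $j$, and suppose that $\phi^{Y_{j+1},\chi}$ vanishes on $GL_\nu(\A^v)$. Expand $\phi^{Y_j,\chi}=\sum_\xi\phi^{Y_{j+1},\xi}$ along row $j+1$. The group $GL_{\nu-j-1}(F)$ acts transitively on the characters $\xi$ which are nontrivial on this row.

Suppose first that $\chi$ is trivial on row $j+1$. The terms with $\xi\ne\chi$ vanish, since further expansion of them leads only to orbits which are not $\le\lambda$. So $\phi^{Y_j,\chi}=\phi^{Y_{j+1},\chi}$, and the induction hypothesis applies.

Suppose next that $\chi$ is nontrivial on this row. Every rational $\xi$ in a small compact open $v$-adic neighborhood of $\chi$ is conjugate to $\chi$ by a rational matrix whose $v$-component fixes $\phi$. For such $\xi$ the term vanishes on $GL_\nu(\A^v)$. Convolve $\phi$ along row $j+1$ over $F_v$ with the function whose Fourier transform is the characteristic function of this neighborhood. The result $\phi'$ has the same image as $\phi$ in $\pi[j+1]$, and $(\phi')^{Y_j,\chi}$ vanishes on $GL_\nu(\A^v)$. So this image is zero, and {\bf a)} is proved.

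For {\bf b)} we use Franke's filtration \cite[Theorem 14]{F}. The automorphic forms with a given central character and generalized infinitesimal character have a finite filtration, stable under the finite adeles. Each quotient is a direct sum of modules, each of which is a direct summand of some $\operatorname{Sym}({\mathfrak a})\otimes\operatorname{Ind}(\sigma,\underline s)$. Here $\sigma=\bigotimes\Delta(\tau_j,c_j)$, we have $\re s_1\ge\re s_2\ge\cdots$, and $\operatorname{Sym}({\mathfrak a})$ is the space of constant coefficient differential operators in $\underline s$. Every element of such a summand is the class of a finite sum of Taylor coefficients at $\underline s$ of functions $pE$, with $E$ induced from $\sigma$.

Choose $v$ so that $\pi_v$ is unramified. Call a form \emph{pure} if all the irreducible subquotients of the $GL_\nu(F_v)$-module which it generates are isomorphic to $\pi_v$. Suppose that the leading class of a pure form has a nonzero component at $(\sigma,\underline s)$. Filtering $\operatorname{Sym}({\mathfrak a})$ by degree, we find that $\pi_v$ embeds in $\operatorname{Ind}(\sigma,\underline s)_v$. In particular the $\tau_{j,v}$ are unramified. They are unitary and generic, so their exponents lie in $(-\frac12,\frac12)$.

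Thus $\operatorname{Ind}(\sigma,\underline s)_v$ is induced from characters of the groups $GL_{c_j}(F_v)$, each taken $n_j$ times. None of the corresponding segments precedes a later one, because their centers would then increase by at least one. By \cite[Theorem 6.1]{Z}, the only irreducible submodule is the representation attached to this multisegment. This submodule is $\pi_v$. The segments of an unramified representation are pairwise unlinked, so $\operatorname{Ind}(\sigma,\underline s)_v=\pi_v$ by \cite[Theorem 4.2]{Z}.

By {\bf a)}, the Eisenstein series $E$ induced from $\sigma$ therefore has orbit $\OO(\pi)$. Moreover, all the Taylor coefficients of $pE$ at $\underline s$ are pure. Subtracting suitable ones, we obtain a pure form in the next step of the filtration. Starting from a vector of $\pi$, the process ends after finitely many steps. This proves {\bf b)}. \qed

\end{document}
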